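\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\EOPLc}{\ensuremath{\mathsf{EOPL}}\xspace}
\newcommand{\Unique}{\ensuremath{\mathsf{UniqueEOPL}}\xspace}
\newcommand{\UEOPL}{\ensuremath{\mathsf{UEOPL}}\xspace}
\newcommand{\LinearFIXP}{\ensuremath{\mathsf{LinearFIXP}}\xspace}
\newcommand{\EOPL}{\textsc{EndOfPotentialLine}\xspace}
\newcommand{\SOVL}{\textsc{SinkOfVerifiableLine}\xspace}
\newcommand{\PLCP}{\textsc{P-LCP}\xspace}
\newcommand{\PPLCP}{\textsc{Promise-P-LCP}\xspace}
\newcommand{\LCM}{\textsc{PL-Contraction}\xspace}
\newcommand{\PIG}{\textsc{PL-Pigeon}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
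\DeclareMathOperator{\diag}{diag}

\title{One Potential Line for P-LCP and\\ Piecewise-Linear Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fearnley, Gordon, Mehta, and Savani proved that the P-matrix Linear
Complementarity Problem lies in \EOPLc, and that both its promise version and
the exact fixpoint problem for piecewise-linear contractions reduce to following
a single potential line. We prove all of this with one short construction. Given
a circuit for any piecewise-linear map $g:\R^d\to\R^d$, we build an \EOPL
instance in which every solution yields a zero of $g$ or two points with the
same image. The successor and the predecessor are the same Newton step, and the
potential is a counter. Each of the two problems follows by writing down a
suitable~$g$.

The proof uses only elementary linear algebra and continuity. When the given map
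is not a contraction, it returns a fixpoint or an explicit pair of points that
violates contraction, which answers a question from the original paper.
\end{abstract}

\section{Introduction}

\textbf{Potential lines.}
Some search problems can be solved by walking along an exponentially long path
on which every step is easy to take, is easy to undo, and increases a potential.
Fearnley, Gordon, Mehta, and Savani~\cite{FGMS18} collected these problems in
the class \EOPLc, and defined the promise class \Unique for the case of only one
path. Their main theorem concerns the P-matrix Linear Complementarity Problem
(\PLCP) and the problem of computing the exact fixpoint of a piecewise-linear
contraction in an $\ell_p$ norm (\LCM).

\begin{theorem}[\cite{FGMS18}]\label{thm:main}
The class \EOPLc contains \PLCP, and the class \Unique contains both \PPLCP and
\LCM.
\end{theorem}

The original proof treats the two problems separately. For \PLCP it follows
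Lemke's algorithm~\cite{Lemke} on a perturbed polyhedron, and calls on Todd's
orientation of complementary pivots~\cite{Todd76}. For \LCM it finds a grid that
contains the fixpoints of nested slices, and builds a path by induction on the
dimension. This path has no predecessor circuit. It is therefore converted to
\SOVL and then made reversible by a pebbling argument~\cite{BPR15,HY17}.

\head{Our contribution.}
We derive Theorem~\ref{thm:main} from one property that the two problems share:
each asks for the zero of an \emph{injective} piecewise-linear map from $\R^d$
to itself. The maps are
\[
g(x)=x+(M-I)x^+ +q \qquad\text{and}\qquad g(x)=x-f(\bar x),
\]
where $x^+$ is the positive part of $x$, and $\bar x$ is $x$ clipped to the unit
cube. For an injective $g$, we follow the preimage of a segment that ends at the
origin. We choose the segment and the step length so that a step crosses at most
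one boundary between affine pieces. One Newton step then finds the next piece,
in either direction of travel. The line is thus reversible from the outset, and
injectivity makes it unique.

No slices, induction on the dimension, orientation theorem, or pebbling are
needed. The only outside facts we use are that exact linear algebra over the
rationals takes polynomial time, and that polynomial-time algorithms can be
compiled into circuits.

If $g$ is not injective, then any failure of the construction exhibits two
points with the same image. This gives a non-positive principal minor in the
first problem, and a pair of points violating contraction in the second. How to
obtain such a pair was left open in~\cite[Section~6]{FGMS18}.

\head{Related work.}
The expanded version~\cite{FGMS20} of the original paper places both problems in
a total class \UEOPL. Its reduction for contraction still uses slices and
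pebbling, and it admits an extra kind of violation stated in terms of slices.
Gajulapalli, Ghentiyala, Li, and Saraogi~\cite{GGLS25} gave a short proof for
\PPLCP by downward self-reduction, building on Harsha, Mitropolsky, and
Rosen~\cite{HMR23}. The general theorem behind that approach encodes a recursion
stack as a \SOVL instance, and so it too rests on pebbling. Membership of \PLCP
in \EOPLc also follows from~\cite{DP11} together with the collapse
$\EOPLc=\mathsf{PPAD}\cap\mathsf{PLS}$ of G\"o\"os et al.~\cite{Goos22}, but
that route does not give a single line.

Recent preprints give polynomial-time algorithms for approximate fixpoints of
contractions for even~$p$~\cite{DFZ26} and for $p=1$~\cite{L1}. Further
announcements for contraction maps are reported in~\cite[footnote~1]{GGH26},
which lists \PLCP as still open. Wherever such an algorithm applies, it implies
the promise containment, with the work moved into the algorithm. We use none of
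these results.

The geometry in our proof is classical. Solving a piecewise-linear equation by
tracing the preimage of a segment is Katzenelson's method~\cite{Katz}; see
also~\cite{FK72,ES76}, and~\cite{Griewank} for maps given by straight-line
programs. It is well known that an injective piecewise-linear self-map of $\R^d$
is onto~\cite{Scholtes}, and that an LCP is a piecewise-linear
equation~\cite{CPS}. Fearnley et al.\ themselves describe Lemke's algorithm in
this way and use the position along the segment as their potential. They also
store a counter in the vertex when they reduce to \textsc{EndOfMeteredLine}. Our
starting point $(N,N^2,\dots,N^d)$ is the usual lexicographic device, as in
Todd's lexicographic Lemke algorithm~\cite{Todd86}. What we add is a symmetric
discrete step that works for every circuit, however degenerate, and an analysis
of that step by collisions.

\section{\EOPL}\label{sec:eopl}

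In this section we recall the target problem and the classes built on it.

\begin{definition}[\EOPL~\cite{FGMS18}]
An instance consists of Boolean circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ and a
circuit $V$ assigning a non-negative integer to each string, where
$P(0^n)=0^n\ne S(0^n)$ and $V(0^n)=0$. A solution is a string $u$ such that
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item $P(S(u))\ne u$, or $S(P(u))\ne u\ne 0^n$; or
\item $S(u)\ne u$, $P(S(u))=u$, and $V(S(u))\le V(u)$.
\end{enumerate}
\end{definition}

A problem is in \EOPLc if it reduces to \EOPL in polynomial time. A promise
problem is in \Unique if, in addition, inputs satisfying the promise are mapped
to instances with a single line. The total class \UEOPL of~\cite{FGMS20} is
defined by accepting one more kind of solution:
\begin{enumerate}[label=(R\arabic*),start=3]
\item distinct strings $u,u'$, neither fixed by $S$, with $V(u)=V(u')$ or
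$V(u)<V(u')<V(S(u))$.
\end{enumerate}

We will describe our instance as a directed graph with in-degrees and
out-degrees at most one, and with a potential that increases along every edge.
It will have a start vertex of potential zero that has an outgoing edge. The
circuits $S$ and $P$ follow the outgoing and incoming edge, and return their
argument when that edge is absent. We rename the start vertex to $0^n$ by an
exclusive-or. There are then no solutions of type (R2), and the solutions of
type (R1) are the vertices, other than the start, that have exactly one edge.

\section{Zeros and Collisions of Piecewise Linear Maps}\label{sec:pigeon}

In this section we construct the line. A \emph{\LinearFIXP circuit} is built
from rational constants and gates for $+$, $-$, $\max$, $\min$, and
multiplication by a rational constant. It computes a continuous function. The
name of the next problem refers to its Boolean analogue, which defines the class
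$\mathsf{PPP}$~\cite{Pap94}.

\begin{definition}[\PIG]
Given a \LinearFIXP circuit computing $g:\R^d\to\R^d$, find a rational
\emph{zero}, that is, a point $x$ with $g(x)=0$, or a rational \emph{collision},
that is, points $x\ne x'$ with $g(x)=g(x')$.
\end{definition}

\head{Patterns and walls.}
Express each $\min$ gate through $\max$, and let $m$ be the number of $\max$
gates. A \emph{pattern} $\sigma\in\{0,1\}^m$ selects one of the two inputs of
each $\max$ gate. If each of these gates is made to output its selected input,
then every wire carries an affine function of $x$. In this frozen circuit, let
$g_\sigma$ be the output, and let $h_{\sigma,i}$ be the first input of the $i$th
$\max$ gate minus the second. We call $\sigma$ \emph{regular} if $g_\sigma$ is
invertible, and \emph{singular} otherwise.

Let $\pi(x)$ be the pattern that the original circuit uses on input $x$, with
ties going to the first input. Thus $g(x)=g_{\pi(x)}(x)$. Going through the
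gates in order of evaluation shows that
\begin{equation}\label{eq:pattern}
\pi(x)=\sigma \iff
\{i: h_{\sigma,i}(x)\ge 0\}=\{i:\sigma\text{ selects the first input of gate }i\}.
\end{equation}
A \emph{wall} is the zero set of a non-constant $h_{\sigma,i}$, for any $\sigma$
and $i$. So the walls are finitely many hyperplanes, and many gates may define
the same wall. On a convex set that meets no wall, every $h_{\sigma,i}$ has
constant sign, and so~\eqref{eq:pattern} gives the following.

\begin{observation}\label{obs:const}
The pattern $\pi$ is constant on every convex set that meets no wall.
\end{observation}

\head{Choosing the segment.}
We need two facts that come from bounds on bit-length. Their proofs are in
Appendix~\ref{app}. The first holds because we can move a short distance along
the kernel of a singular piece.

\begin{lemma}\label{lem:singular}
Given a rational point $w$ that lies on no wall and has $\pi(w)$ singular, we
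can find a collision in polynomial time.
\end{lemma}

The second says that a generic segment, sampled finely enough, meets the walls
one at a time. For a point $a$, a positive integer $K$, and a regular pattern
$\sigma$, write
\[
v=g(a),\qquad x_\sigma(t)=g_\sigma^{-1}(tv),\qquad
t_0=1,\qquad t_k=1-\frac{2k-1}{2K}\quad(1\le k\le K).
\]
Note that $x_\sigma(t)$ is an affine function of $t$.

\begin{lemma}\label{lem:generic}
In polynomial time we can find either a collision, or a rational point $a$ and
an integer $K$ (in binary) such that $\pi(a)$ is regular and, for every regular
$\sigma$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item none of the points $x_\sigma(t_k)$ lies on a wall;
\item each segment $x_\sigma([t_{k+1},t_k])$, for $0\le k<K$, meets at most one
wall;
\item the set $x_\sigma((0,t_K])$ meets no wall.
\end{enumerate}
\end{lemma}

\head{The line.}
Fix such $a$ and $K$. A vertex is a pair $(k,\sigma)$, and its potential is $k$.
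It is \emph{valid} if $0\le k\le K$, $\sigma$ is regular, and
$\pi(x_\sigma(t_k))=\sigma$. In that case $g(x_\sigma(t_k))=t_kv$. The start
vertex is $(0,\pi(a))$, which is valid because $x_{\pi(a)}(1)=a$.

Two valid vertices $(k,\sigma)$ and $(l,\rho)$ with $|k-l|=1$ are joined by an
edge if
\begin{equation}\label{eq:edge}
\rho=\pi(x_\sigma(t_l))\qquad\text{and}\qquad\sigma=\pi(x_\rho(t_k)).
\end{equation}
The edge points to the vertex of larger potential, and there are no other edges.
In words, to move in either direction we solve the current affine piece for the
new target $t_lv$, and read off the pattern of the result. Each vertex has at
most one edge in each direction, and these edges can be computed in polynomial
time.

\begin{observation}\label{obs:two}
Two distinct valid vertices $(k,\sigma)$ and $(k,\rho)$ yield a collision.
\end{observation}

Indeed, $g$ maps both $x_\sigma(t_k)$ and $x_\rho(t_k)$ to $t_kv$, and these
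points differ because their patterns do. We now show that a step can fail only
by exposing a collision.

\begin{lemma}\label{lem:step}
Let $(k,\sigma)$ be valid, and let $l=k\pm1$ with $0\le l\le K$. Either
$(k,\sigma)$ is joined to a vertex of potential $l$, or we can find a collision
in polynomial time.
\end{lemma}

\begin{proof}
Let $\rho=\pi(x_\sigma(t_l))$. If $\rho=\sigma$, then $(l,\sigma)$ is valid
and~\eqref{eq:edge} holds. If $\rho$ is singular, then (a) lets us apply
Lemma~\ref{lem:singular} to $x_\sigma(t_l)$. So assume that $\rho$ is regular
and differs from $\sigma$, and let $J$ be the closed interval between $t_k$ and
$t_l$.

By Observation~\ref{obs:const} and (b), the segment $x_\sigma(J)$ meets exactly
one wall $W$. By (a) its endpoints are off $W$, so it passes from one side of
$W$ to the other at a point $z=x_\sigma(\tau)$, with $\tau$ in the interior of
$J$. Take an open ball around $z$ that meets no other wall. The wall $W$ cuts it
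into two open half-balls, and each half of the segment enters one of them. By
Observation~\ref{obs:const}, one half-ball has pattern $\sigma$ and the other
has pattern $\rho$. Since $g$ is continuous,
\[
g_\rho(z)=g(z)=g_\sigma(z)=\tau v,\qquad\text{and so}\qquad x_\rho(\tau)=z.
\]

Now apply (a) and (b) to $\rho$. They show that the segment $x_\rho(J)$ also
passes from one side of $W$ to the other at $z$, and meets no other wall. Its
endpoints therefore have the patterns $\sigma$ and $\rho$ in some order. If
$\pi(x_\rho(t_k))=\sigma$ and $\pi(x_\rho(t_l))=\rho$, then $(l,\rho)$ is valid
and~\eqref{eq:edge} holds. Otherwise $\pi(x_\rho(t_k))=\rho$, so $(k,\rho)$ is
valid, and Observation~\ref{obs:two} gives a collision.
\end{proof}

\begin{theorem}\label{thm:pigeon}
\PIG is in \EOPLc, and indeed in \UEOPL. Under the promise that $g$ is
injective, it is in \Unique.
\end{theorem}

\begin{proof}
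If Lemma~\ref{lem:generic} returns a collision, or Lemma~\ref{lem:step} returns
one at the start vertex, then the problem is solved and we output a fixed
one-edge instance. Otherwise the graph above is an \EOPL instance as described
in Section~\ref{sec:eopl}. A solution is a valid vertex $(k,\sigma)$, other than
the start, that has exactly one edge. There are three cases.
\begin{itemize}[itemsep=0pt]
\item If $k=0$, then this vertex and the start yield a collision by
Observation~\ref{obs:two}.
\item If $0<k<K$, then Lemma~\ref{lem:step} yields a collision.
\item If $k=K$, then (c) and Observation~\ref{obs:const} give
$g(x_\sigma(t))=tv$ for all $t\in(0,t_K]$. By continuity, $x_\sigma(0)$ is a
zero of $g$.
\end{itemize}
Every edge raises the potential by exactly one. A solution of type (R3) is
therefore a pair of valid vertices of equal potential, and it too yields a
collision.

If $g$ is injective, then there is at most one valid vertex of each potential by
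Observation~\ref{obs:two}, and each one of potential less than $K$ has an
outgoing edge by Lemma~\ref{lem:step}. So the valid vertices form a single line
from the start, and all other vertices are isolated.
\end{proof}

\section{The P-matrix Linear Complementarity Problem}\label{sec:lcp}

In this section we apply Theorem~\ref{thm:pigeon} to LCPs. A \emph{P-matrix} is
a square matrix whose principal minors are all positive.

\begin{definition}[\PLCP and \PPLCP]
Given a rational $d\times d$ matrix $M$ and a rational vector $q$, find either
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item a vector $y\ge0$ with $My+q\ge0$ and $y_i(My+q)_i=0$ for all $i$; or
\item a non-positive principal minor of $M$.
\end{enumerate}
In \PPLCP, the matrix $M$ is promised to be a P-matrix.
\end{definition}

This is the standard sign convention.\footnote{The formula printed
in~\cite{FGMS18} has $q-My$ in place of $My+q$, and must be read with $-M$ as
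the P-matrix. Otherwise $M=(1)$, $q=-1$ has neither kind of solution.}
Let $x^+$ have coordinates $\max(x_i,0)$, and define
\[
g(x)=x+(M-I)x^+ +q.
\]

\head{Zeros.}
If $g(x)=0$, put $y=x^+$. Then $My+q=x^+-x\ge0$, and for each $i$ one of $x_i^+$
and $x_i^+-x_i$ is zero. So $y$ is a solution of type (Q1).

\head{Collisions.}
Suppose that $g(x)=g(x')$ and $x\ne x'$. The function $s\mapsto\max(s,0)$ is
non-decreasing and $1$-Lipschitz, so we can compute $\lambda\in[0,1]^d$ with
$x^+-(x')^+=\diag(\lambda)(x-x')$. Then $x-x'$ is in the kernel of
$I+(M-I)\diag(\lambda)$, and so the function
\[
\Delta(\mu)=\det\bigl(I+(M-I)\diag(\mu)\bigr)
\]
vanishes at $\lambda$. This function is affine in each $\mu_i$, since $\mu_i$
occurs only in column $i$. We can therefore round the coordinates of $\lambda$
to $0$ or $1$, one at a time, without increasing $\Delta$. We reach the
indicator vector of a set $T$ at which $\Delta\le0$. The set $T$ is non-empty
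because $\Delta(0)=1$, and the value of $\Delta$ there is the principal minor of
$M$ indexed by $T$. This is a solution of type (Q2).

In particular, $g$ is injective when $M$ is a P-matrix, and
Theorem~\ref{thm:pigeon} gives the following.

\begin{theorem}\label{thm:lcp}
\PLCP lies in \EOPLc, and indeed in \UEOPL, while \PPLCP lies in \Unique.
\end{theorem}

\head{The number of vertices.}
The randomized algorithm for \PLCP in~\cite{FGMS18} needs an instance with about
$2^d$ vertices, and our construction supplies one. By~\eqref{eq:pattern}, the
values of $k$ for which $(k,\sigma)$ is valid form an interval, whose ends are
found by solving $m$ linear inequalities in one variable. These vertices are
consecutive on a line. Merge them into one vertex $\sigma$, whose potential is
the least such $k$. The vertex set becomes $\{0,1\}^m$, and here $m=d$.

\section{Piecewise Linear Contraction Maps}\label{sec:contraction}

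In this section we apply Theorem~\ref{thm:pigeon} to contractions.

\begin{definition}[\LCM]
We are given a \LinearFIXP circuit for a map $f:[0,1]^d\to[0,1]^d$, a number
$c\in(0,1)$, and $p\in\{1,2,\dots\}\cup\{\infty\}$. Under the promise that
$\|f(y)-f(y')\|_p\le c\|y-y'\|_p$ for all $y,y'\in[0,1]^d$, find the point $x$
with $f(x)=x$.
\end{definition}

Let $\bar x$ have coordinates $\min(1,\max(x_i,0))$, and define
$g:\R^d\to\R^d$ by
\[
g(x)=x-f(\bar x).
\]

\head{Zeros.}
If $g(x)=0$, then $x=f(\bar x)$ lies in the cube. Hence $\bar x=x$, and $x$ is a
fixpoint of $f$.

\head{Collisions.}
If $g(x)=g(x')$ and $x\ne x'$, then $f(\bar x)-f(\bar x')=x-x'\ne0$. Clipping
does not increase the distance in any coordinate, so
\[
\|f(\bar x)-f(\bar x')\|_p=\|x-x'\|_p>c\|x-x'\|_p\ge c\|\bar x-\bar x'\|_p.
\]
Thus the pair $\bar x,\bar x'$ violates contraction.

Under the promise, $g$ is therefore injective. If we make no promise at all, the
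only further possibility is a zero $x$ outside the cube, and then $f$ maps
$\bar x$ out of the cube. Theorem~\ref{thm:pigeon} now gives the following,
which together with Theorem~\ref{thm:lcp} proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:contraction}
\LCM lies in \Unique. Moreover, for an arbitrary \LinearFIXP circuit $f$, the
reduction yields a fixpoint, two points of the cube that violate contraction, or
a point of the cube that is mapped outside it.
\end{theorem}

\section{Open Problems}

Fearnley et al.~\cite{FGMS18} conjectured that \PPLCP and \LCM are hard for
\Unique. Both reduce to \PIG with an injective map, so a necessary first step is
to show that this problem is hard. Is \PIG complete for \UEOPL?

It would also be interesting to know whether \PIG reduces to \PLCP. The obstacle
is that injectivity constrains only the patterns that the circuit actually uses,
whereas the P-matrix property constrains all of them.

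\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{BPR15} N.~Bitansky, O.~Paneth, and A.~Rosen. On the cryptographic
hardness of finding a Nash equilibrium. In \emph{FOCS}, 2015.

\bibitem{L1} Computing fixed points of $\ell_1$-contractions in polynomial time.
Preprint, arXiv:2612.23939, 2026.

\bibitem{CPS} R.~W. Cottle, J.-S. Pang, and R.~E. Stone. \emph{The Linear
Complementarity Problem}. SIAM, 2009.

\bibitem{DFZ26} C.~Daskalakis, G.~Farina, and B.~H. Zhang. Polynomial-time
computation of $\ell_p$-contraction fixed points for even $p$.
arXiv:2607.23863, 2026.

\bibitem{DP11} C.~Daskalakis and C.~Papadimitriou. Continuous local search. In
\emph{SODA}, 2011.

\bibitem{ES76} B.~C. Eaves and H.~Scarf. The solution of systems of piecewise
linear equations. \emph{Math. Oper. Res.}, 1, 1976.

\bibitem{FGMS18} J.~Fearnley, S.~Gordon, R.~Mehta, and R.~Savani. End of
potential line. arXiv:1804.03450, 2018.

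\bibitem{FGMS20} J.~Fearnley, S.~Gordon, R.~Mehta, and R.~Savani. Unique end of
potential line. \emph{J. Comput. Syst. Sci.}, 114:1--35, 2020.

\bibitem{FK72} T.~Fujisawa and E.~S. Kuh. Piecewise-linear theory of nonlinear
networks. \emph{SIAM J. Appl. Math.}, 22, 1972.

\bibitem{GGLS25} K.~Gajulapalli, S.~Ghentiyala, Z.~Li, and S.~Saraogi. Downward
self-reducibility in the total function polynomial hierarchy.
arXiv:2507.19108, 2025.

\bibitem{GGH26} A.~Ghosh, P.~W. Goldberg, and A.~Hollender. The complexity of
computing a unique Nash equilibrium. arXiv:2612.13114, 2026.

\bibitem{Goos22} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires,
R.~Robere, and R.~Tao. Further collapses in TFNP. arXiv:2202.07761, 2022.

\bibitem{Griewank} A.~Griewank. On stable piecewise linearization and
generalized algorithmic differentiation. \emph{Optim. Methods Softw.}, 28, 2013.

\bibitem{HMR23} P.~Harsha, D.~Mitropolsky, and A.~Rosen. Downward
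self-reducibility in TFNP. In \emph{ITCS}, 2023.

\bibitem{HY17} P.~Hub\'a\v{c}ek and E.~Yogev. Hardness of continuous local
search: Query complexity and cryptographic lower bounds. In \emph{SODA}, 2017.

\bibitem{Katz} J.~Katzenelson. An algorithm for solving nonlinear resistor
networks. \emph{Bell Syst. Tech. J.}, 44, 1965.

\bibitem{Lemke} C.~E. Lemke. Bimatrix equilibrium points and mathematical
programming. \emph{Management Sci.}, 11, 1965.

\bibitem{Pap94} C.~H. Papadimitriou. On the complexity of the parity argument
and other inefficient proofs of existence. \emph{J. Comput. Syst. Sci.}, 48,
1994.

\bibitem{Scholtes} S.~Scholtes. \emph{Introduction to Piecewise Differentiable
Equations}. Springer, 2012.

\bibitem{Todd76} M.~J. Todd. Orientation in complementary pivot algorithms.
\emph{Math. Oper. Res.}, 1, 1976.

\bibitem{Todd86} M.~J. Todd. Polynomial expected behavior of a pivoting
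algorithm for linear complementarity and linear programming problems.
\emph{Math. Programming}, 35, 1986.

\end{thebibliography}

\appendix

\section{The Remaining Proofs for Section~\ref{sec:pigeon}}\label{app}

Each coefficient of $g_\sigma$ or $h_{\sigma,i}$ is a signed sum, over at most
exponentially many paths in the circuit, of the product of the constants along
the path. No path visits a gate twice, so the product of the denominators of all
the constants is a common denominator. These coefficients therefore have
polynomial bit-length, and can be computed gate by gate in polynomial time. The
polynomial bound does not depend on $\sigma$ or $i$, so the bounds below can be
written down without enumerating patterns.

\subsection{Proof of Lemma~\ref{lem:singular}}

Compute a vector $u\ne0$ in the kernel of the linear part of $g_{\pi(w)}$, and
try $j=0,1,2,\dots$ until $g(w+2^{-j}u)=g(w)$. If $w+su$ lies on a wall, then
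$s$ is a non-zero rational of polynomial bit-length. So for some polynomially
bounded $j$, the segment from $w$ to $w+2^{-j}u$ meets no wall. By
Observation~\ref{obs:const} we have $g=g_{\pi(w)}$ on that segment, and the test
succeeds. \qed

\subsection{Proof of Lemma~\ref{lem:generic}}

\textbf{Choosing $a$.}
Let $H$ be the set of non-constant functions $h_{\sigma,i}$, and define three
more sets of affine functions:
\begin{align*}
E&=\{h\circ g_\sigma^{-1} : h\in H,\ \sigma\text{ regular}\},\\
F&=E\cup\{e(0)\,e'-e'(0)\,e : e,e'\in E\},\\
G&=H\cup\{\varphi\circ g_\rho : \varphi\in F,\ \rho\text{ regular}\}.
\end{align*}
All of these functions have polynomial bit-length. So we can compute an integer
$N\ge2$ such that each function in $G$, after clearing denominators, has integer
coefficients of absolute value less than $N$. Put
\[
a=(N,N^2,\dots,N^d).
\]
A function in $G$ that is not identically zero does not vanish at $a$. Indeed,
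its highest non-zero term at $a$ has absolute value at least some $N^j$, while
the lower terms contribute at most $(N-1)(1+N+\dots+N^{j-1})<N^j$.

In particular $a$ lies on no wall. If $\pi(a)$ is singular, then
Lemma~\ref{lem:singular} gives a collision. Otherwise $g_{\pi(a)}$ is a
bijection that maps $a$ to $v$, and hence
\begin{equation}\label{eq:generic}
\text{every $\varphi\in F$ with $\varphi(v)=0$ is identically zero.}
\end{equation}

\head{Walls are crossed at different times.}
Fix a regular $\sigma$. The point $x_\sigma(t)$ lies on the wall $\{h=0\}$
exactly when $e(tv)=0$, where $e=h\circ g_\sigma^{-1}$. By~\eqref{eq:generic} we
have $e(v)\ne0$. So the affine function $t\mapsto e(tv)$ has at most one root,
and this root is not $1$. We call it the \emph{crossing time} of the wall.

Suppose that two walls, with functions $e$ and $e'$, have the same crossing time
$\tau\ne0$. The affine function $e(0)\,e'-e'(0)\,e$ vanishes at $0$ and at
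$\tau v$, and therefore at $v$. By~\eqref{eq:generic} it is identically zero. We
have $e(0)\ne0$, because $\tau$ is the only root of $t\mapsto e(tv)$. So $e'$ is
a multiple of $e$, and the two walls coincide.

\head{Choosing $K$.}
Crossing times are rationals of polynomial bit-length. Compute a power of two
$D$ that exceeds all their denominators, for all regular $\sigma$, and put
$K=D^2$.

We saw that $t_0=1$ is not a crossing time. For $k\ge1$, the number $t_k$ has
denominator $2K>D$ in lowest terms, so it is not a crossing time either. This
proves~(a). Distinct crossing times differ by more than
$1/D^2\ge t_k-t_{k+1}$. So the interval $[t_{k+1},t_k]$ contains at most one of
them, and that time, being non-zero, belongs to only one wall. This proves~(b).
Finally, a positive crossing time exceeds $1/D>1/(2K)=t_K$, which proves~(c).
\qed

\end{document}
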